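\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Sums and products of non-Hermitian random matrices]{A short proof of universality for sums and products of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a self-contained proof of Bordenave's theorem on the almost sure limit spectral distribution of $M+KXL/\sqrt n$, where $X$ has i.i.d.\ entries with mean zero and unit variance. We show directly that $|\det(A+X/\sqrt n)|^2$ lies within a factor $e^{o(n)}$ of its expectation, which is explicit. The proof uses no bound on the smallest singular value, no inverse Littlewood--Offord theorem and no limit theorem for singular values. The spherical law follows in a few lines.
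\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the terminology. Measures converge \emph{weakly} when the integrals of all bounded continuous functions converge, and \emph{vaguely} when this holds for compactly supported continuous functions. A function $f$ is \emph{uniformly bounded} for a sequence of measures $(\nu_n)$ when $\limsup_n\int|f|\,d\nu_n<\infty$. For an $n\times n$ complex matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ and singular values $\|A\|=s_1\geq\dots\geq s_n$, put
\[
\mu_A=\frac1n\sum_{k=1}^n\delta_{\lambda_k},\qquad \nu_A=\frac1n\sum_{k=1}^n\delta_{s_k}.
\]
The Laplacian $\Delta=\partial_x^2+\partial_y^2$ on $\C$ is taken in the sense of distributions. For a probability measure $\nu$ on $\R_+=[0,\infty)$, we set
\[
\Phi(\nu)=\sup_{0<t\leq1}\Big\{\int\ln(x^2+t)\,d\nu(x)-t\Big\}.
\]

Throughout, $(X_{ij})_{i,j\geq1}$ and $(Y_{ij})_{i,j\geq1}$ are two independent arrays, each made of i.i.d.\ complex variables with mean $0$ and variance $1$. Their upper left $n\times n$ corners are $X_n$ and $Y_n$, and the index $n$ is often omitted. We prove the following two theorems.

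\begin{thm}[Spherical law]\label{th:sphere}
Almost surely (a.s.), $X_n$ is invertible for large $n$, and $\mu_{X_n^{-1}Y_n}$ converges weakly to the probability measure with density $\pi^{-1}(1+|z|^2)^{-2}$.
\end{thm}

In particular, $\mu_{X^{-1}Y}-\mu_{G^{-1}H}$ tends weakly to $0$ a.s.\ when $G,H$ is a Gaussian pair of the same kind. The main result concerns deterministic deformations of $X$.

\begin{thm}[Universality for sums and products]\label{th:main}
Let $M_n,K_n,L_n$ be deterministic $n\times n$ complex matrices and let $\alpha>0$. Assume that
\begin{itemize}
\item[(i)] $x^{\alpha}$ is uniformly bounded for $(\nu_{M_n})$, and $x^{-\alpha}$ for $(\nu_{K_n})$ and $(\nu_{L_n})$;
\item[(ii)] for almost all (a.a.) $z\in\C$, the measures $\nu_{K_n^{-1}(M_n-z)L_n^{-1}}$ have a weak limit $\nu_z$.
\end{itemize}
Then a.s.\ $\mu_{M_n+K_nX_nL_n/\sqrt n}$ converges vaguely to
\[
\mu=\frac1{4\pi}\,\Delta_z\,\Phi(\nu_z).
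\]
Moreover, $\mu$ is a probability measure, so that the convergence is weak, if and only if $(\nu_{L_nK_n})$ is tight. This is the case when $(\nu_{K_n})$ and $(\nu_{L_n})$ are tight.
\end{thm}

These results are due to Bordenave \cite[Theorem 2, Corollary 3 and Theorem 4]{B}, with a less explicit description of $\mu$. For $M=0$ and $K=L=I$, Theorem \ref{th:main} is the circular law of Tao and Vu \cite{TV10}. One point of the statement needs comment. The preprint \cite{B} asserts weak convergence under (i) and (ii) alone, but the example $M=0$, $K=nI$, $L=I$ satisfies both and has $\mu=0$. Tightness enters the proof in \cite{B} through a hypothesis of its Corollary 14. Theorem \ref{th:main} gives weak convergence in every case in which it is true.

The proof in \cite{B} rests on three substantial results: the bound on the smallest singular value in \cite{TV08}, which comes from inverse Littlewood--Offord theory; the bound on intermediate singular values in \cite{TV10}, which comes from Talagrand's inequality; and the limit theorem of Dozier and Silverstein \cite{DS}. Later simplifications treat other settings. Jain \cite{J} gave a simpler bound on the smallest singular value for shifts of $X$ of norm at most $n^{3/4-\eps}$. Sah, Sahasrabudhe and Sawhney \cite{SSS} gave a simpler proof of the sparse circular law, with convergence in probability.

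We replace all three results by a single estimate, Theorem \ref{th:det} below: if $\|A_n\|$ grows at most polynomially, then a.s.
\begin{equation}\label{eq:key}
|\det(A_n+X_n/\sqrt n)|^2=e^{o(n)}\,\E|\det(A_n+X_n/\sqrt n)|^2 .
\end{equation}
The upper bound is Markov's inequality. For the lower bound, we set about $\sqrt n$ rows aside and follow the Doob martingale of the Gram determinant of the others. Each step of this martingale is a quadratic form of large effective rank, so Chebyshev's inequality controls it. The rows set aside contribute a small determinant with an arbitrary shift, and a Fourier comparison reduces it to the determinant of an integer matrix.

The closest earlier works also compare a determinant with its second moment. Han and Song \cite{HS} do so for general variance profiles and diagonal shifts, through a fourth moment bound and concentration, under a regularity condition that excludes entries with atoms. Touboul \cite[Theorem 6]{T} proves \eqref{eq:key} in probability for real Gaussian entries and arbitrary shifts, and Lemma \ref{le:moment} is the computation in his Proposition 9. The quantity $\Phi$ is known in free probability from the Fuglede--Kadison determinant of a deformed circular element; see \cite{Z}. Treating the last rows separately goes back at least to \cite{TV06}, and our two bounds that are exponential in a codimension follow Odlyzko \cite{O}. Fourier comparison with a lazier law comes from Hal\'asz \cite{H} and Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and it is used with Gaussian test functions in \cite{CJMS}. Counting kernel vectors modulo a prime appears for instance in \cite{F}. Lemma \ref{le:sing} is weaker than the known exponential bounds \cite{KKS,HKS}, but it has a short proof, which we include. What appears to be new is the martingale argument and the short route to Lemma \ref{le:ball}. Only textbook facts are used without proof.

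\section{Proof of Theorem \ref{th:sphere}}

Let $\xi,\xi'$ be independent copies of $X_{11}$. Since $\xi$ is not constant, we can fix $\delta\in(0,1/2]$ with
\begin{equation}\label{eq:delta}
\P(|\xi-\xi'|\geq2\delta)\geq2\delta .
\end{equation}
For $w\in\C$, this gives $\P(|\xi-w|<\delta)^2\leq1-2\delta$, hence
\begin{equation}\label{eq:levy}
\P(|\xi-w|<\delta)\leq1-\delta .
\end{equation}
In this section, $c,C$ denote positive constants that depend only on the law of $\xi$.

\subsection{Logarithmic potential}

The passage from determinants to eigenvalues is standard; compare \cite[Theorem 2.1]{TV10}.

\begin{lem}[Convergence of roots]\label{le:roots}
Let $P_n$ be a polynomial of degree $n$, and let $\mu_n$ be the empirical measure of its roots. Assume that $u_n=\frac1n\ln|P_n|$ converges almost everywhere to a finite function $U$. Then $U$ is locally integrable, and $\mu_n$ converges vaguely to $\mu=\frac1{2\pi}\Delta U$. If $U(z)/\ln|z|\to\theta$ as $z\to\infty$ outside a null set, then $\mu(\C)=\theta$.
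\end{lem}

\begin{proof}
For suitable constants $c_n$, we have $u_n=c_n+v_n$ with
\[
v_n(z)=\int\ln\frac{|z-\lambda|}{1+|\lambda|}\,d\mu_n(\lambda).
\]
On any disc $D$, the integrand is bounded in $L^2(D)$ uniformly in $\lambda$, so $(v_n)$ is bounded in $L^2(D)$. If $|c_n|\to\infty$ along a subsequence, then $|v_n|\to\infty$ almost everywhere along it, contrary to Fatou's lemma. Thus $(u_n)$ is bounded in $L^2(D)$, and therefore converges to $U$ in $L^1(D)$. Since $\Delta u_n=2\pi\mu_n$, the vague convergence follows.

The function $U$ agrees almost everywhere with a subharmonic function of Riesz measure $\mu$. By Jensen's formula, for a.a.\ $r>1$ its mean on the circle $|z|=r$ is a constant plus $\int_1^r\mu(|z|\leq s)\,ds/s$. Divided by $\ln r$, this tends to $\mu(\C)$.
\end{proof}

\subsection{Second moment of the determinant}

\begin{lem}[Second moment]\label{le:moment}
For every $n\times n$ complex matrix $A$,
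\[
e^{n\Phi(\nu_A)}\leq\E|\det(A+X/\sqrt n)|^2\leq3n\,e^{n\Phi(\nu_A)}.
\]
\end{lem}

\begin{proof}
Expand the determinant as a sum of minors of $X/\sqrt n$ times complementary minors of $A$. Distinct square-free monomials in the $X_{ij}$ are orthonormal. Hence the minors of $X$ are orthogonal, and a minor of order $k$ has second moment $k!$. By the Cauchy--Binet formula, the squared moduli of the minors of $A$ of order $n-k$ add up to the coefficient of $t^k$ in $f(t)=\det(AA^*+t)$. As $k!/n^k=\int_0^\infty t^kne^{-nt}dt$, we obtain
\[
\E|\det(A+X/\sqrt n)|^2=\int_0^\infty f(t)\,ne^{-nt}dt,\qquad\text{while}\qquad e^{n\Phi(\nu_A)}=\sup_{0<t\leq1}f(t)e^{-nt}.
\]
Since $f$ is increasing, the integral over $[t,\infty)$ is at least $f(t)e^{-nt}$, which is the lower bound. The integral over $[0,1]$ is at most $ne^{n\Phi(\nu_A)}$. For $t\geq1$, we use $f(t)\leq t^nf(1)$ to get $f(t)e^{-nt}\leq(te^{1-t})^ne^{n\Phi(\nu_A)}\leq te^{1-t}e^{n\Phi(\nu_A)}$, and $\int_1^\infty te^{1-t}dt=2$.
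\end{proof}

\subsection{Small determinants}

For $\theta>0$, let $\pi_\theta$ be the law of the difference of two independent Poisson variables of mean $\theta/2$. It is supported on the integers, and its characteristic function is $s\mapsto e^{-\theta(1-\cos s)}$.

\begin{lem}[An integer matrix]\label{le:sing}
If $W$ is an $m\times m$ matrix with i.i.d.\ entries of law $\pi_\delta$, then $\P(\det W=0)\leq Cm^{-4}$.
\end{lem}

\begin{proof}
We may take $m$ large. Choose a prime $p\in[m^4,2m^4]$ and work over $\F_p$. Let $W'$ be defined like $W$, with the law $\pi_{\delta/2}$. For $v\in\F_p^m$, let $\rho(v)$ and $\rho'(v)$ be the probabilities that a given row $y$ of $W$, respectively of $W'$, satisfies $y\cdot v=0$. If $\det W=0$, the kernel of $W$ over $\F_p$ contains at least $p-1$ nonzero vectors. It is thus enough to prove that
\begin{equation}\label{eq:count}
\sum_{v\neq0}\rho(v)^m\leq3 .
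\end{equation}

We begin with a crude bound for $\rho'$. An entry of $W'$ takes each value in $\F_p$ with probability at most $\beta=1-\min(\pi_{\delta/2}(0),\pi_{\delta/2}(1))<1$. On a subspace of codimension at least $k$, some $k$ coordinates are functions of the others, so a row of $W'$ lies in it with probability at most $\beta^k$. If $W'$ has corank $k$, then some $k$ rows lie in the span of the remaining ones, and this has probability at most $m^k\beta^{k^2}$. Therefore
\begin{equation}\label{eq:crude}
\sum_v\rho'(v)^m=\E|\ker W'|\leq\sum_{k=0}^m(mp)^k\beta^{k^2}\leq e^{C\ln^2m}.
\end{equation}

Now fix $v\neq0$, and put $\psi(t)=\sum_j(1-\cos(2\pi tv_j/p))$ for $t\in\F_p$. By Fourier inversion,
\[
\rho(v)=\frac{1+S}p,\quad\rho'(v)=\frac{1+S'}p,\qquad\text{where}\quad S=\sum_{t\neq0}e^{-\delta\psi(t)},\quad S'=\sum_{t\neq0}e^{-\delta\psi(t)/2}.
\]
If $\psi(t)<1/2$, every cosine in $\psi(t)$ exceeds $1/2$. The identity $1-\cos2s=2(1+\cos s)(1-\cos s)$ then gives $3\psi(t)\leq\psi(2t)\leq4\psi(t)$. Also $\psi(t)\geq8/p^2$ for $t\neq0$. So for each $t\neq0$ with $\psi(t)<1/2$, there is $1\leq j\leq2\ln p$ with $\psi(2^jt)\in[1/2,2]$. Multiplication by $2^j$ is injective, whence
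\[
\#\{t\neq0:\psi(t)<1/2\}\leq2\ln p\cdot\#\{t:1/2\leq\psi(t)\leq2\}.
\]
It follows that the terms with $\psi(t)\geq1/2$ make up at least a fraction $c/\ln m$ of $S'$. Each of them is multiplied by at most $e^{-\delta/4}$ on passing to $S$, and no term increases. Thus $S'-S\geq cS'/\ln m$.

If $S'\leq m^{-1/2}$, then $S\leq S'^2\leq1/m$ and $\rho(v)^m\leq ep^{-m}$. Otherwise
\[
\frac{\rho(v)}{\rho'(v)}=1-\frac{S'-S}{1+S'}\leq1-\frac c{\sqrt m\ln m}.
\]
By \eqref{eq:crude}, the sum in \eqref{eq:count} is at most $e+\exp(C\ln^2m-c\sqrt m/\ln m)$, which is less than $3$ for large $m$.
\end{proof}

\begin{lem}[Small ball bound for any shift]\label{le:ball}
For every $m\times m$ complex matrix $B$,
\[
\P\big(|\det(B+X_m)|\leq\delta^m/m\big)\leq Cm^{-4}.
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ copies of $\xi$, and let $\eta_1,\dots,\eta_m$ be i.i.d.\ with law $\pi_\delta$. We claim that for all $b,w_1,\dots,w_m\in\C$,
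\begin{equation}\label{eq:swap}
\E\exp\Big(-\Big|b+\sum_jw_j\xi_j\Big|^2\Big)\leq\E\exp\Big(-\Big|\delta\sum_jw_j\eta_j\Big|^2\Big).
\end{equation}
Let $\zeta$ be independent of the $\eta_j$, with the law of $\xi-\xi'$ conditioned on $|\xi-\xi'|\geq2\delta$. From $x\leq e^{-(1-x^2)/2}$ and \eqref{eq:delta}, we get for $w\in\C$
\[
|\E e^{i\re(w\xi)}|\leq\exp\Big(-\frac12\E\big[1-\cos\re(w(\xi-\xi'))\big]\Big)\leq\exp\big(-\delta\,\E[1-\cos\re(w\zeta)]\big).
\]
Take a product over $j$ and apply Jensen's inequality in $\zeta$. For every $g\in\C$, this gives
\[
\big|\E e^{i\re(g(b+\sum_jw_j\xi_j))}\big|\leq\E\exp\Big(-\delta\sum_j\big(1-\cos\re(gw_j\zeta)\big)\Big)=\E e^{i\re(g\zeta\sum_jw_j\eta_j)}.
\]
Now average over the complex Gaussian $g$ for which $\E e^{i\re(gu)}=e^{-|u|^2}$ for all $u\in\C$. Since $|\zeta|\geq\delta$, we obtain \eqref{eq:swap}.

Let $W$ be as in Lemma \ref{le:sing} and independent of $X$. The determinant is linear in each row. Applying \eqref{eq:swap} conditionally on the other rows, we may replace the rows of $B+X_m$ by those of $\delta W$, one at a time. As $\det W$ is an integer,
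\[
\E\exp\big(-m^2\delta^{-2m}|\det(B+X_m)|^2\big)\leq\E\exp\big(-m^2|\det W|^2\big)\leq\P(\det W=0)+e^{-m^2}.
\]
Markov's inequality and Lemma \ref{le:sing} finish the proof.
\end{proof}

\subsection{Typical size of the determinant}

Here is the precise form of \eqref{eq:key}.

\begin{thm}[Determinant of a shifted matrix]\label{th:det}
Let $A_n$ be deterministic $n\times n$ complex matrices with $\|A_n\|\leq n^\kappa$ for some $\kappa>0$ and all large $n$. Then a.s.
\[
\frac1n\ln|\det(A_n+X_n/\sqrt n)|^2-\Phi(\nu_{A_n})\longrightarrow0 .
\]
\end{thm}

The next lemma describes one step of the martingale.

\begin{lem}[Quadratic forms]\label{le:quad}
Let $x\in\C^n$ have i.i.d.\ coordinates distributed as $\xi$, and let $a\in\C^n$. Let $Q$ be Hermitian with $0\leq Q\leq I$ and $\tr Q\geq m$, where $m\geq1$ is an integer. Then $q=(a+x)^*Q(a+x)$ satisfies, for $0<\eps<1$,
\[
\P\big(q\leq(1-\eps)\E q\big)\leq C_\eps/m\qquad\text{and}\qquad\P(q<\delta^2/n)\leq(1-\delta)^m,
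\]
where $C_\eps$ depends only on $\eps$ and the law of $\xi$.
\end{lem}

\begin{proof}
We have $\E q=a^*Qa+\tr Q\geq m$. Choose $T$ with $\E\min(|\xi|^2,T)\geq1-\eps/2$, and put
\[
q'=a^*Qa+2\re(a^*Qx)+\sum_{i\neq j}Q_{ij}\bar x_ix_j+\sum_iQ_{ii}\min(|x_i|^2,T).
\]
Then $q'\leq q$ and $\E q'\geq(1-\eps/2)\E q$. Since $Q^2\leq Q$, the three random terms have variances at most $4a^*Qa$, $2\tr Q$ and $T\tr Q$. So $q'$ has variance at most $3(6+T)\E q$, and Chebyshev's inequality gives the first bound.

For the second, we show by induction on $m\geq0$ that
\[
\P\big(|S(a+x)|<\delta/\sqrt n\big)\leq(1-\delta)^m
\]
for every $n\times n$ matrix $S$ with $\|S\|\leq1$ and $\tr S^*S\geq m$; then we take $S=Q^{1/2}$. The case $m=0$ is trivial. If $m\geq1$, some column $u=Se_j$ has $|u|\geq1/\sqrt n$. Let $\Pi$ be the orthogonal projection onto $u^\perp$. The matrix $\Pi S$ satisfies the hypothesis for $m-1$, and $\Pi S(a+x)$ does not involve $x_j$. Given the other coordinates of $x$, the component of $S(a+x)$ along $u$ has length $|u||x_j-w|$ for a fixed $w$. By \eqref{eq:levy}, this length is below $\delta/\sqrt n$ with probability at most $1-\delta$. The induction hypothesis applied to $\Pi S$ completes the step.
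\end{proof}

\begin{proof}[Proof of Theorem \ref{th:det}]
Let $R=\sqrt nA_n+X_n$, with rows $r_1,\dots,r_n$ viewed as vectors of $\C^n$. With $b=2\kappa+2$, we have $\E|r_k|^2\leq n^b$ for large $n$. By Markov's inequality, $|\det R|^2\leq n^2\,\E|\det R|^2$ with probability at least $1-n^{-2}$. In view of Lemma \ref{le:moment} and the Borel--Cantelli lemma, it suffices to show that for each fixed $\eps\in(0,1)$, with probability $1-O(n^{-2})$,
\begin{equation}\label{eq:goal}
|\det R|^2\geq(1-\eps)^n\,e^{-O(n^{2/3}\ln n)}\,\E|\det R|^2 .
\end{equation}
Put $m=\lfloor\sqrt n\rfloor$ and $N=n-m$, and let $V$ be the Gram determinant of $r_1,\dots,r_N$. Hadamard's inequality $|\det R|^2\leq V\prod_{k>N}|r_k|^2$ and the independence of the rows give
\begin{equation}\label{eq:mean}
\E V\geq n^{-bm}\,\E|\det R|^2>0 .
\end{equation}

\smallskip\noindent\emph{The first $N$ rows.}
Let $\cF_k=\sigma(r_1,\dots,r_k)$ and $Z_k=\E[V\,|\,\cF_k]$, so that $Z_0=\E V$ and $Z_N=V$. For $1\leq k\leq N$, let $V_k$ be the Gram determinant of the rows $r_i$ with $i\leq N$, $i\neq k$, and let $P_k$ be the orthogonal projection onto the orthogonal complement of their span. Then $V=V_k\,r_k^*P_kr_k$ and $\tr P_k\geq m$. The row $r_k$ is independent of all the other rows, so on the event $Z_{k-1}>0$,
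\[
\frac{Z_k}{Z_{k-1}}=\frac{r_k^*Q_kr_k}{\E[r_k^*Q_kr_k\,|\,\cF_{k-1}]},\qquad\text{where}\quad Q_k=\frac{\E[V_kP_k\,|\,\cF_{k-1}]}{\E[V_k\,|\,\cF_{k-1}]}.
\]
The matrix $Q_k$ is $\cF_{k-1}$-measurable and is a weighted average of projections of rank at least $m$. Hence $0\leq Q_k\leq I$ and $\tr Q_k\geq m$, and $\E[r_k^*Q_kr_k\,|\,\cF_{k-1}]\leq n^b$. Let us agree that $Z_k/Z_{k-1}=1$ when $Z_{k-1}=0$. For large $n$, Lemma \ref{le:quad} gives
\[
\P\Big(\frac{Z_k}{Z_{k-1}}\leq1-\eps\,\Big|\,\cF_{k-1}\Big)\leq\frac{C_\eps}m,\qquad\P\Big(\frac{Z_k}{Z_{k-1}}<n^{-b-2}\Big)\leq(1-\delta)^m .
\]
Let $h=\lceil n^{2/3}\rceil$. By successive conditioning, the probability that $h$ or more of the ratios are at most $1-\eps$ is bounded by $\binom nh(C_\eps/m)^h\leq(eC_\eps n/(mh))^h\leq2^{-h}$ for large $n$. Multiplying the ratios, we find that with probability at least $1-2^{-h}-n(1-\delta)^m$,
\begin{equation}\label{eq:volume}
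V\geq(1-\eps)^n\,n^{-(b+2)h}\,\E V .
\end{equation}

\smallskip\noindent\emph{The last $m$ rows.}
Condition on $r_1,\dots,r_N$, with $V>0$. By the Cauchy--Binet formula, these rows contain an $N\times N$ submatrix $R_0$ with $|\det R_0|^2\geq V/\binom nm\geq n^{-m}V$. Condition also on the entries of the last $m$ rows that lie in the columns of $R_0$. The Schur complement formula gives
\[
|\det R|=|\det R_0|\,|\det(B+X')|,
\]
where $B$ is now fixed and the remaining block $X'$ of $X_n$ has the law of $X_m$. By Lemma \ref{le:ball}, $|\det R|^2\geq n^{-m}\delta^{2m}m^{-2}V$ except with probability $Cm^{-4}=O(n^{-2})$. Together with \eqref{eq:mean} and \eqref{eq:volume}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{End of proof of Theorem \ref{th:sphere}}

Take $A_n=0$ in Theorem \ref{th:det}, so that $\Phi(\nu_{A_n})=-1$. We first see that a.s.\ $X_n$ is invertible for large $n$. Next, for fixed $z$, the entries of $(Y-zX)/\sqrt{1+|z|^2}$ are i.i.d.\ with mean $0$ and variance $1$. Hence a.s.
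\[
\frac1n\ln\big|\det\big((Y-zX)/\sqrt n\big)\big|\longrightarrow\frac12\ln(1+|z|^2)-\frac12 .
\]
By Fubini's theorem, a.s.\ this holds for a.a.\ $z$. The roots of $\det(Y-zX)$ are the eigenvalues of $X^{-1}Y$, so Lemma \ref{le:roots} gives vague convergence to $\frac1{4\pi}\Delta\ln(1+|z|^2)=\pi^{-1}(1+|z|^2)^{-2}$. This density has mass one, and the convergence is weak. \qed

\section{Proof of Theorem \ref{th:main}}

\subsection{Tails of singular values}

Write $\tau_A(t)=\nu_A((t,\infty))$. The classical inequalities $s_{i+j-1}(A+B)\leq s_i(A)+s_j(B)$ and $s_{i+j-1}(AB)\leq s_i(A)s_j(B)$ \cite[Theorem 3.3.16]{HJ} imply that, for $s,t>0$,
\begin{equation}\label{eq:weyl}
\tau_{A+B}(s+t)\leq\tau_A(s)+\tau_B(t),\qquad\tau_{AB}(st)\leq\tau_A(s)+\tau_B(t).
\end{equation}
In particular, $(\nu_{L_nK_n})$ is tight if $(\nu_{K_n})$ and $(\nu_{L_n})$ are.

From now on $n$ is large, so that $K_n$ and $L_n$ are invertible by (i). Set
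\[
D_n=(L_nK_n)^{-1},\qquad A_n(z)=K_n^{-1}(M_n-z)L_n^{-1}=A_n(0)-zD_n .
\]
By (i) and Markov's inequality, the tails of $M_n$, $K_n^{-1}$ and $L_n^{-1}$ are $O(t^{-\alpha})$, uniformly in $n$. Then \eqref{eq:weyl} gives constants $C$ and $C_z$, independent of $n$, such that for $t\geq1$,
\begin{equation}\label{eq:tails}
\tau_{D_n}(t)\leq Ct^{-\alpha/3},\qquad\tau_{A_n(z)}(t)\leq C_zt^{-\alpha/3}.
\end{equation}

\subsection{Convergence of the spectral measure}

Fix $z$ for which (ii) holds. For $t=n^{6/\alpha}$ and large $n$, the second bound in \eqref{eq:tails} is less than $1/n$. Thus $\|A_n(z)\|\leq n^{6/\alpha}$, and Theorem \ref{th:det} applies to $A_n(z)$.

By (ii) and \eqref{eq:tails}, for each $t>0$ the integral $\int\ln(x^2+t)\,d\nu_{A_n(z)}$ converges to $\int\ln(x^2+t)\,d\nu_z$, which is finite. These integrals increase with $t$, so restricting the supremum in $\Phi$ to $t\in\{1/k,2/k,\dots,1\}$ changes it by at most $1/k$. Hence $\Phi(\nu_{A_n(z)})\to\Phi(\nu_z)$. By Theorem \ref{th:det} and Fubini's theorem, a.s.\ for a.a.\ $z$,
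\[
\frac1n\ln|\det(A_n(z)+X_n/\sqrt n)|\longrightarrow U(z):=\frac12\Phi(\nu_z).
\]
Now $K(A_n(z)+X/\sqrt n)L=M+KXL/\sqrt n-z$. The determinant above is therefore a polynomial of degree $n$ in $z$ whose roots are the eigenvalues of $M+KXL/\sqrt n$. Lemma \ref{le:roots} gives the vague convergence to $\mu$.

\subsection{End of proof of Theorem \ref{th:main}}

It remains to compute the mass of $\mu$. Put
\[
\Lambda(A)=\int\ln\max(x,1)\,d\nu_A=\int_1^\infty\tau_A(t)\,\frac{dt}t .
\]
The definition of $\Phi$ gives $|\Phi(\nu_A)-2\Lambda(A)|\leq1$, and \eqref{eq:weyl} gives $\Lambda(A+B)\leq\Lambda(A)+\Lambda(B)+\ln2$. By \eqref{eq:tails}, $\Lambda(A_n(0))$ and $\Lambda(D_n)$ are bounded. Since $\tau_{D_n}(1/s)=\nu_{L_nK_n}([0,s))$, we get, uniformly in $n$ and $|z|\geq1$,
\[
\frac12\Phi(\nu_{A_n(z)})=\Lambda(zD_n)+O(1)=\int_1^{|z|}\nu_{L_nK_n}([0,s))\,\frac{ds}s+O(1).
\]
Let $\sigma$ be any vague limit point of $(\nu_{L_nK_n})$ on $\R_+$. Passing to the limit along the corresponding subsequence gives $U(z)=\int_1^{|z|}\sigma([0,s))\,ds/s+O(1)$ for a.a.\ $z$ with $|z|\geq1$. By Lemma \ref{le:roots}, $\mu(\C)=\sigma(\R_+)$. So $\mu$ is a probability measure exactly when every such $\sigma$ has mass one, that is, when $(\nu_{L_nK_n})$ is tight. \qed

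\end{document}
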